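\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On bilinear Strichartz estimates on tori with a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bilinear Strichartz estimate with arbitrarily small loss on every flat two dimensional torus, in any smooth magnetic field whose integral over each closed geodesic is nonzero. The estimate fails for a dense set of the remaining fields. For constant fields we obtain the Bourgain--Demeter estimates in all dimensions. As an application, the two dimensional cubic NLS in such a field is locally well-posed in $H^s$ for every $s>0$.
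\end{abstract}
\maketitle

\section{Introduction}

The $\ell^2$ decoupling theorem \cite{BD} shows that free Schr\"odinger waves on a flat torus obey the Euclidean $L^p_{t,x}$ estimates for unit time, up to an $\eps$ of a derivative. We ask whether this remains true when the torus carries a magnetic field. In two dimensions we determine the largest open set of fields for which it does.

\subsection{The problem and the main results}

Let $\Gamma\subset\R^d$, $d\ge2$, be any lattice, let $\T=\R^d/\Gamma$, and let $\Gamma^*=\{k:k\cdot\Gamma\subset2\pi\Z\}$. Fix a Hermitian line bundle over $\T$ with a smooth unitary connection. After lifting to $\R^d$, the connection is a smooth real vector potential $A$, and sections are functions satisfying
\begin{equation}\label{twist}
u(x+\gamma)=e^{i\theta_\gamma(x)}u(x),\qquad \gamma\in\Gamma,
\end{equation}
for fixed real phases with $\nabla\theta_\gamma=A(\cdot+\gamma)-A$. Put $D=-i\nabla$ and $\Pi=D-A$. The magnetic field is the periodic antisymmetric matrix $B_{jl}=\partial_jA_l-\partial_lA_j$, so that $[\Pi_j,\Pi_l]=iB_{jl}$. Its mean is denoted by $\bar B$. For a real $V\in C^\infty(\T)$ we study
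\begin{equation}\label{eq}
i\partial_tu=\LL u,\qquad \LL=\tfrac12\Pi^2+V.
\end{equation}
Adding a constant to $V$, we assume $\LL\ge1$. A section has \emph{frequency $N$} if it lies in the spectral subspace $N\le\sqrt{\LL}<2N$.

When $d=2$ we consider the condition
\begin{equation}\tag{G}\label{G}
\text{the integral of $B_{12}$ over every closed geodesic of $\T$ is nonzero.}
\end{equation}
It holds whenever $B_{12}$ has no zero, and also for some fields that change sign. The main result is the following.

\begin{thm}\label{main}
Let $d=2$ and assume \eqref{G}. Let $f_1,f_2$ have frequencies $N_1\ge N_2\ge 1$. Then for every $\eps>0$,
\begin{equation}\label{bil}
\|e^{-it\LL}f_1\cdot e^{-it\LL}f_2\|_{L^2([0,1]\times\T)}\lesssim_\eps N_2^\eps\|f_1\|_2\|f_2\|_2 .
\end{equation}
In particular, for every $s>0$,
\begin{equation}\label{L4}
\|e^{-it\LL}f\|_{L^4([0,1]\times\T)}\lesssim_s\|f\|_{H^s}.
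\end{equation}
\end{thm}

The field need not be small or close to a constant. For constant fields we can treat all dimensions.

\begin{thm}\label{const}
Let $d\ge 2$ and let $B$ be constant. If $f$ has frequency $N$ and $q\ge\frac{2(d+2)}d$, then
\[
\|e^{-it\LL}f\|_{L^q([0,1]\times\T)}\lesssim_\eps N^{\frac d2-\frac{d+2}q+\eps}\|f\|_2 .
\]
\end{thm}

\begin{rem}\label{sharp}
Among smooth fields of a given flux, those satisfying \eqref{G} form exactly the interior of the set where \eqref{L4} holds for all $s>0$. Indeed, if \eqref{G} fails, then after an arbitrarily small perturbation \eqref{L4} is false for every $s<1/16$. See Appendix \ref{app}. We do not decide the degenerate case in which the geodesic averages of the field have zeros but no simple zero.
\end{rem}

Both theorems rest on a decoupling estimate along curved trajectories, for which we need some definitions. Fix a real $\varphi\in C_c^\infty(\R^d)$ with $\sum_\gamma\varphi(x+\gamma)^2=1$. Then $\Phi u=\varphi u$ is an isometry from $L^2$ sections into $L^2(\R^d)$, with adjoint
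\[
\Phi^*w(x)=\sum_{\gamma\in\Gamma} e^{-i\theta_\gamma(x)}(\varphi w)(x+\gamma).
\]
The orbit in the mean field with initial velocity $\nu$ is
\[
\xi_\nu(t)=e^{t\bar B}\nu,\qquad x_\nu(t)=\int_0^t\xi_\nu(s)\,ds .
\]
Along the translate of this orbit by $y$, the rest of the field delivers the impulse
\[
g_\nu(t,y)=\int_0^t\big(B(y+x_\nu(s))-\bar B\big)\xi_\nu(s)\,ds .
\]
Finally, fix a fundamental parallelepiped $\Box\ni0$ of $\Gamma^*$. Given $r\ge1$, we tile $\R^d$ by the cells $\Box_\nu=\nu+\lceil r\rceil\Box$, $\nu\in\lceil r\rceil\Gamma^*$.

\begin{thm}\label{short}
Let $d\ge2$, $p=\frac{2(d+2)}d$, $1\le r\le M$ and $I=[-1/r,1/r]$. Let $S\subset\lceil r\rceil\Gamma^*\cap\{|\nu|\le M\}$, and suppose that
\begin{equation}\label{quiet}
\|\partial_y^\alpha g_\nu\|_{L^\infty(I\times\T)}\le C_\alpha r\qquad\text{for all $\nu\in S$ and all $\alpha$.}
\end{equation}
If $\hat w$ is supported in $\bigcup_{\nu\in S}\Box_\nu$, then
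\[
\|e^{-it\LL}\Phi^*w\|_{L^p(I\times\T)}\lesssim M^\eps\|w\|_2 .
\]
The constant depends only on $\eps$, $\LL$ and the numbers $C_\alpha$.
\end{thm}

The impulse is large when the velocity is nearly orthogonal to a short vector of $\Gamma^*$. We call such velocities resonant. Condition \eqref{G} enters only through the next proposition, which says that solutions spend little time at resonant velocities.

\begin{prop}\label{cross}
Let $d=2$ and assume \eqref{G}. There is a constant $C$ with the following property. Let $u$ be a solution of \eqref{eq} of frequency $N$ with $\|u(0)\|_2=1$, let $k\in\Gamma^*\setminus\{0\}$, and put $e_k=k/|k|$. Then for $\mu\ge N^{1/2}$ and $\psi\in C^1([0,1])$,
\begin{align}
\int_0^1\|(e_k\cdot D-i\mu)^{-1}\Phi u\|_2^2\,dt&\lesssim\frac{\la k\ra^C}{N\mu},\label{smooth}\\
\Big|\int_0^1\psi(t)\int_\T e^{ik\cdot x}|u|^2\,dx\,dt\Big|&\lesssim\la k\ra^CN^{-1/2}\|\psi\|_{C^1}.\label{equi}
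\end{align}
\end{prop}

\subsection{Background and motivation}

Estimate \eqref{bil} governs the Cauchy problem for the cubic equation
\begin{equation}\label{nls}
i\partial_tu=\LL u\pm|u|^2u,\qquad u(0)\in H^s .
\end{equation}
For a constant field in two dimensions, this is the Gross--Pitaevskii equation on one cell of a vortex lattice.

For the ordinary Laplacian, \eqref{bil} is due to Bourgain \cite{B} on the square torus, and it follows from Bourgain and Demeter \cite{BD} on general tori. Refinements of the $\eps$ loss are found in \cite{KV,HK}. On a general compact surface, Burq, G\'erard and Tzvetkov \cite{BGT1} proved \eqref{L4} with $s=1/4$ and local well-posedness for $s>1/2$. The corresponding bilinear estimate, with factor $N_2^{1/2}$, is due to Hani \cite{H}. The argument of \cite{BGT1} works on time intervals of length $1/N$ and tolerates first order terms, so it applies to $\LL$. To our knowledge, no smaller loss was available on a torus for any nonzero field, even a constant one. Theorem \ref{main} gives the whole subcritical range.

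\begin{cor}\label{lwp}
Let $d=2$ and assume \eqref{G}. Then \eqref{nls} is locally well-posed in $H^s$ for every $s>0$, and the flow is Lipschitz on bounded sets.
\end{cor}

Condition \eqref{G} was identified by Glass and Han-Kwan \cite{GH} in a control problem for the Vlasov--Poisson system. Morin and Rivi\`ere \cite{MR} showed that it implies quantum unique ergodicity for $\LL$, and Lechaux \cite{L} proved equidistribution for the evolution. The escape from resonances at velocity scale $N^{1/2}$ is the mechanism of \cite{MR,L}, where it is expressed through two-microlocal measures. Proposition \ref{cross} is a quantitative form of it, which we prove by the positive commutator method \cite{K}. For fields of zero flux, Le Balc'h, Niu and Sun \cite{LNS} constructed quasimodes concentrated on closed geodesics. The example in Appendix \ref{app} is of the same kind.

We will use \cite[Theorem 1.1]{BD} in the following rescaled form. Let $K\ge1$, and let $(\zeta_z)$ be a finite family in a ball of radius $O(K)$ in $\R^d$, with $O(1)$ members in each unit ball. Suppose that $F_z$ has space-time Fourier support in $\{|\xi-\zeta_z|\lesssim1,\ |\tau+|\xi|^2/2|\lesssim1\}$. Then
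\begin{equation}\label{dec}
\Big\|\sum_zF_z\Big\|_{L^p(\R^{1+d})}\lesssim_\eps K^\eps\Big(\sum_z\|F_z\|_{L^p(\R^{1+d})}^2\Big)^{1/2},\qquad p=\tfrac{2(d+2)}d .
\end{equation}
By Galilean invariance the center of the ball is irrelevant.

One cannot apply \eqref{dec} directly to \eqref{eq}. At frequency $N$ the field is a perturbation of size $N$, and in unit time it turns velocities through an angle of order one. We instead apply \eqref{dec} repeatedly, each time in a frame that moves with the piece being split. The iteration follows the pattern of Pramanik and Seeger \cite{PS} and of the variable coefficient theory in \cite{BHS,ILX}. The resulting short time estimates are then summed by means of \eqref{smooth}, in the way local smoothing is used in \cite{ST,BGH}.

\subsection{Notation}

Throughout, $p=2(d+2)/d$ and $\la x\ra=(1+|x|^2)^{1/2}$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\LL$, on fixed cutoffs, on orders of differentiation, and on the small parameters $\eps,\delta$. Since the $\Pi_j$ do not commute, $\Pi^\alpha$ stands for any product of $|\alpha|$ of them, and sums over $\alpha$ include all orderings. We put $\|f\|_{H^s}=\|\LL^{s/2}f\|_2$. By ellipticity and the Gagliardo--Nirenberg inequality, a section of frequency $N$ satisfies
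\begin{equation}\label{bern}
\|\Pi^\alpha f\|_2\lesssim N^{|\alpha|}\|f\|_2,\qquad \|\Pi^\alpha f\|_\infty\lesssim N^{|\alpha|+d/2}\|f\|_2 .
\end{equation}

\subsection{The map $\Phi$}

We have $\Phi^*\Phi=1$, and both $\Phi$ and $\Phi^*$ are bounded between Sobolev spaces of the same order. Let $\mathcal T$ be the class of finite sums of operators
\[
w\mapsto c(x)(D^\alpha w)(x+\gamma),\qquad c\in C_c^\infty(\R^d),\quad|\alpha|\le1,\quad\gamma\in\Gamma .
\]
The projection $\mathcal P=\Phi\Phi^*$ is such a sum with $\alpha=0$. Hence $\mathcal T$ is closed under adjoints and under composition with $\mathcal P$.

\begin{lem}\label{comm}
There is $T\in\mathcal T$ such that $[\LL,\Phi^*\chi(D)\Phi]=\Phi^*[T,\chi(D)]\Phi$ on smooth sections, for every bounded compactly supported $\chi$.
\end{lem}

\begin{proof}
Let $T_0=\Phi\LL\Phi^*+\frac12\Delta\mathcal P$. The second order terms cancel, so $T_0\in\mathcal T$. The operator $\mathcal PT_0=\Phi\LL\Phi^*+\frac12\mathcal P\Delta\mathcal P$ is symmetric, that is, $\mathcal PT_0=T_0^*\mathcal P$. Therefore $T=T_0+T_0^*-\mathcal PT_0$ is symmetric and $T\Phi=T_0\Phi$. This gives $\Phi\LL=(-\frac12\Delta+T)\Phi$ and, by taking adjoints, $\LL\Phi^*=\Phi^*(-\frac12\Delta+T)$. Since $\Delta$ commutes with $\chi(D)$, the lemma follows.
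\end{proof}

\section{Proof of Theorems \ref{main} and \ref{const} assuming Theorem \ref{short} and Proposition \ref{cross}}

\subsection{Constant fields}

Here $g_\nu=0$, so Theorem \ref{short} applies with $r=1$ and any $M$. Write $f=\Phi^*\Phi f$ and apply the theorem to each Littlewood--Paley piece of $\Phi f$. This gives
\[
\|e^{-it\LL}f\|_{L^p([0,1]\times\T)}\lesssim\|\Phi f\|_{H^{2\eps}(\R^d)}\lesssim N^{2\eps}\|f\|_2 .
\]
H\"older's inequality and the $L^\infty$ bound in \eqref{bern} then yield Theorem \ref{const}.

\subsection{The $L^4$ estimate}

Now let $d=2$ and assume \eqref{G}. Fix a small $\delta>0$, and let $u$ be a solution of frequency $N$ with $\|u(0)\|_2=1$. We will show that
\begin{equation}\label{goal}
\|u\|_{L^4([0,1]\times\T)}\lesssim N^{C\delta},
\end{equation}
where $C$ is independent of $\delta$. By \eqref{bern} we may take $N$ large. Set
\[
M=N^{1+\delta},\qquad\Lambda=\{k\in\Gamma^*:0<|k|\le N^\delta\},\qquad
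\kappa(\xi)=\min\Big\{M,\ M^{1/2}+\min_{k\in\Lambda}|e_k\cdot\xi|\Big\}.
\]
The function $\kappa$ is $1$-Lipschitz. Below, $\mu$ runs over the powers of two in $[M^{1/2}/2,2M]$. In particular $\mu\ge N^{1/2}$.

\medskip
\emph{Step 1: a weighted bound.} Looking at the minimizing $k$ and at $\mu\in[\kappa(\xi),2\kappa(\xi))$, we see that
\[
\frac1{\kappa(\xi)}\lesssim\frac1M+\sum_{k\in\Lambda}\sum_\mu\frac{\mu}{|e_k\cdot\xi-i\mu|^2}.
\]
Thus \eqref{smooth} gives
\begin{equation}\label{Y}
\|Y\|_{L^2([0,1])}\lesssim N^{C\delta},\qquad\text{where}\quad Y(t)=M^{1/2}\|\kappa(D)^{-1/2}\Phi u(t)\|_2 .
\end{equation}

\emph{Step 2: the impulse.} Fix $\mu$ and put
\[
\Omega=\{\xi:\kappa(\xi)\ge\mu/4,\ |\xi|\le2M\},\qquad r=C_0M/\mu,\qquad C_0=2+48\|\bar B\| .
\]
Let $S$ consist of the $\nu$ for which $\Box_\nu$ meets $\Omega$. Since $1\le r\lesssim M^{1/2}$, we have $|\nu|\le3M$ on $S$. We claim that \eqref{quiet} holds, with constants independent of $N$ and $\mu$.

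Let $C_1$ be a large constant. If $\mu\le C_1M^{1/2}$, the trivial bound suffices, because $|\partial^\alpha g_\nu|\lesssim M/r\lesssim\mu\lesssim r$.

If $\mu>C_1M^{1/2}$, then for $k\in\Lambda$ and $\nu\in S$,
\[
|e_k\cdot\nu|\ge\mu/4-M^{1/2}-O(r)\ge\mu/8,
\]
provided $C_1$ is large enough. For $|s|\le1/r$ we have $|\xi_\nu(s)-\nu|\le3M\|\bar B\|/r\le\mu/16$, and so $|e_k\cdot\xi_\nu(s)|\ge\mu/16$. As $|\xi_\nu|+|\xi_\nu'|\lesssim M$, one integration by parts gives
\[
\Big|\int_0^te^{ik\cdot x_\nu(s)}\xi_\nu(s)\,ds\Big|\lesssim\frac M\mu+\frac1r\cdot\frac{M^2}{\mu^2}\lesssim r,\qquad |t|\le 1/r .
\]
Expand $B-\bar B$ in a Fourier series. The modes in $\Lambda$ contribute $O(r)$ to $\partial^\alpha g_\nu$. The others contribute at most a constant times $M\sum_{|k|>N^\delta}|k|^{|\alpha|}|\hat B(k)|\lesssim1$, since $B$ is smooth. This proves the claim, and Theorem \ref{short} gives
\begin{equation}\label{zone}
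\|e^{-it\LL}\Phi^*1_\Omega(D)w\|_{L^4([-1/r,1/r]\times\T)}\lesssim N^\delta\|w\|_2 .
\end{equation}

\emph{Step 3: localization.} Take a smooth $\beta$ supported in $[1/2,2]$ with $\sum_{j\in\Z}\beta(2^{-j}\cdot)=1$ on $(0,\infty)$. Take a smooth $\chi_0$ supported in $|\xi|\le1$ and equal to $1$ on $|\xi|\le1/2$. Define
\[
\chi_\mu(\xi)=\beta(\kappa(\xi)/\mu)\chi_0(\xi/M),\qquad u_\mu=\Phi^*\chi_\mu(D)\Phi u .
\]
By \eqref{bern} and the choice of $M$, the difference $u-\sum_\mu u_\mu$ is $O(N^{-10})$ in $H^1\subset L^4$. By Lemma \ref{comm},
\[
F_\mu:=(i\partial_t-\LL)u_\mu=-\Phi^*[T,\chi_\mu(D)]\Phi u .
\]
We claim that
\begin{equation}\label{uF}
r^{1/2}\|u_\mu(t)\|_2+r^{-1/2}\|F_\mu(t)\|_2\lesssim Y(t).
\end{equation}
The bound for $u_\mu$ holds because $M/\kappa\sim r$ on $\supp\chi_\mu$. On the Fourier side, the kernel of $[T,\chi_\mu(D)]$ is bounded by a constant times
\[
\la\xi-\eta\ra^{-20}\la\eta\ra\,|\chi_\mu(\xi)-\chi_\mu(\eta)| .
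\]
The last factor is $O(|\xi-\eta|/\mu)$. Where it is nonzero, one of $\xi,\eta$ lies in $\supp\chi_\mu$, so that $\la\eta\ra\lesssim M\la\xi-\eta\ra$ and $\kappa(\eta)\lesssim\mu\la\xi-\eta\ra$. The kernel is therefore $O\big(r^{1/2}(M/\kappa(\eta))^{1/2}\la\xi-\eta\ra^{-10}\big)$, and Young's inequality gives \eqref{uF}.

\medskip
\emph{Step 4: summation in time.} Let $h$ be $u_\mu(s)$ or $F_\mu(s)$. Then $\Phi h$ is a finite sum of terms $T'\chi_\mu(D)w$, with fixed $T'\in\mathcal T$ and $\|w\|_2\lesssim N$. The distance from $\supp\chi_\mu$ to $\Omega^c$ is at least $\mu/4\ge N^{1/2}/4$, and the Fourier kernel of $T'$ decays rapidly off the diagonal. Hence $1_{\Omega^c}(D)\Phi h$ is $O(N^{-10})$ in $H^1$. Writing $h=\Phi^*\Phi h$ and using \eqref{zone}, we get
\[
\|e^{-it\LL}h\|_{L^4([-1/r,1/r]\times\T)}\lesssim N^\delta\|h\|_2+N^{-10}.
\]
Divide $[0,1]$ into $\lceil r\rceil$ equal intervals $J$. On each $J$, write Duhamel's formula from an initial time $s\in J$ and average over $s$. By Minkowski's inequality, Cauchy--Schwarz and \eqref{uF},
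\[
\|u_\mu\|_{L^4(J\times\T)}\lesssim N^\delta\int_J\big(r\|u_\mu(s)\|_2+\|F_\mu(s)\|_2\big)\,ds+N^{-10}\lesssim N^\delta\|Y\|_{L^2(J)}+N^{-10}.
\]
Sum over $J$ using $\ell^2\subset\ell^4$ and \eqref{Y}, and then over the $O(\log N)$ values of $\mu$. This proves \eqref{goal}. A dyadic decomposition then gives \eqref{L4}.

\subsection{Separated frequencies}

Let $u_j=e^{-it\LL}f_j$ with $\|f_j\|_2=1$, and put $c_{j,k}(t)=\int_\T e^{ik\cdot x}|u_j|^2\,dx$. Then $c_{j,0}=1$. The Leibniz rule, \eqref{eq} and \eqref{bern} give $\|c_{2,k}\|_{C^1}\lesssim_n\la k\ra^{-n}N_2^{n+2}$ for every $n$. By Parseval's identity and \eqref{equi}, there is a fixed $n_0$ such that
\[
\|u_1u_2\|_{L^2([0,1]\times\T)}^2=\frac1{|\T|}\sum_k\int_0^1c_{1,k}\overline{c_{2,k}}\,dt\lesssim1+N_2^{n_0}N_1^{-1/2}.
\]
This proves \eqref{bil} when $N_1\ge N_2^{2n_0}$. Otherwise, H\"older's inequality and \eqref{goal} bound the left side of \eqref{bil} by a constant times $N_1^{2C\delta}\le N_2^{4Cn_0\delta}$. Taking $\delta$ small proves Theorem \ref{main}.

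\section{Reduction of Theorem \ref{short} to two lemmas}

In this section and the next two, the hypotheses of Theorem \ref{short} are in force. The following norms measure concentration of the velocity within distance $\rho$ of $\xi_\nu(t)$:
\[
\|u\|_{\nu,\rho,\ell}=\sum_{|\alpha|\le\ell}\rho^{-|\alpha|}\|(\Pi-\xi_\nu(t))^\alpha u\|_{L^p(I\times\T)} .
\]
We induct on the scale $\rho$. The base case is $\rho=r$.

\begin{lem}\label{base}
If $\nu\in S$ and $\hat w$ is supported in $\Box_\nu$, then $\|e^{-it\LL}\Phi^*w\|_{\nu,r,\ell}\lesssim_\ell\|w\|_2$ for every $\ell$.
\end{lem}

The inductive step passes from a scale $\sigma$ to the scale $K\sigma$.

\begin{lem}\label{step}
Let $K\ge1$, $\sigma\ge Kr$ and $\nu\in S$. Let $\mathcal Z\subset S$ lie within distance $O(K\sigma)$ of $\nu$ and have $O(1)$ points in each ball of radius $\sigma$. Then any smooth solutions $u_z$, $z\in\mathcal Z$, of \eqref{eq} satisfy
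\[
\Big\|\sum_zu_z\Big\|_{\nu,K\sigma,\ell}\lesssim_{\eps,\ell}K^\eps\Big(\sum_z\|u_z\|_{z,\sigma,\ell+d+2}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{short} assuming the lemmas]
Put $w_\nu=1_{\Box_\nu}(D)w$, $u_\nu=e^{-it\LL}\Phi^*w_\nu$ and $K=\lceil M^\eps\rceil+1$. Consider the nested grids of half-open cubes of side $K^jr$, $1\le j\le n$, where $n$ is the first positive integer with $K^nr\ge M$. Then $n\le1+1/\eps$. For each cube $q$ meeting $S$, choose $\nu_q\in S\cap q$ and put $u_q=\sum_{\nu\in S\cap q}u_\nu$.

Only $O(1)$ of the largest cubes meet $S$. Starting from them with $\ell=0$, apply Lemma \ref{step} to each cube and its children, $n-1$ times in succession. Since $K^{n-1}\le M$, we obtain
\[
\Big\|\sum_\nu u_\nu\Big\|_{L^p(I\times\T)}\lesssim M^\eps\Big(\sum_{q\text{ of side }Kr}\|u_q\|_{\nu_q,Kr,\ell}^2\Big)^{1/2},\qquad\ell=(n-1)(d+2).
\]
A cube of side $Kr$ contains $O(K^d)$ points $\nu\in S$, and for these $|\xi_\nu(t)-\xi_{\nu_q}(t)|=|\nu-\nu_q|\lesssim Kr$. By Lemma \ref{base},
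\[
\|u_q\|_{\nu_q,Kr,\ell}\lesssim\sum_{\nu\in S\cap q}\|u_\nu\|_{\nu,r,\ell}\lesssim K^{d/2}\Big(\sum_{\nu\in S\cap q}\|w_\nu\|_2^2\Big)^{1/2}.
\]
The total loss is $M^{(1+d/2)\eps}$, and $\eps$ is arbitrary.
\end{proof}

\section{The moving frame and the proof of Lemma \ref{base}}

\subsection{The moving frame}

We replace the Galilean transformation by an accelerated one, as is done for electric fields in \cite{AH}. For $\nu\in\Gamma^*$ let
\[
\Theta(t,y)=\nu\cdot y+\int_0^t\Big(\xi_\nu(s)\cdot A(y+x_\nu(s))+\tfrac12|\xi_\nu(s)|^2\Big)ds,\qquad
G_\nu u(t,y)=e^{-i\Theta(t,y)}u(t,y+x_\nu(t)).
\]

\begin{lem}\label{frame}
At each time, $G_\nu$ maps sections to sections and preserves all $L^q(\T)$ norms. It satisfies $G_\nu(\Pi-\xi_\nu)=(\Pi+g_\nu)G_\nu$. If $u$ solves \eqref{eq}, then $v=G_\nu u$ solves
\begin{equation}\label{veq}
i\partial_tv=\tfrac12(\Pi+g_\nu)^2v+V(y+x_\nu(t))v,\qquad v(0)=e^{-i\nu\cdot y}u(0).
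\end{equation}
\end{lem}

\begin{proof}
We drop the index $\nu$. Under $y\mapsto y+\gamma$, the function $Gu$ acquires the phase
\[
\theta_\gamma(y+x(t))-\Theta(t,y+\gamma)+\Theta(t,y).
\]
Its time derivative vanishes because $\nabla\theta_\gamma=A(\cdot+\gamma)-A$. At $t=0$ it equals $\theta_\gamma(y)$ modulo $2\pi$. So $Gu$ satisfies \eqref{twist}.

The intertwining relation amounts to
\[
\nabla\Theta(t,y)-A(y+x(t))-\xi(t)=g(t,y)-A(y).
\]
The two sides agree at $t=0$, and both have time derivative $(B(y+x(t))-\bar B)\xi(t)$.

Finally, for a solution $u$,
\[
(i\partial_t-\xi\cdot D)u=\Big(\tfrac12(\Pi-\xi)^2+V-\xi\cdot A-\tfrac12|\xi|^2\Big)u .
\]
At the point $y+x(t)$ the left side is $i\partial_t[u(t,y+x(t))]$, and the last two terms on the right equal $-(\partial_t\Theta)u$. This gives \eqref{veq}.
\end{proof}

\subsection{A semiclassical estimate}

The next lemma is the short time estimate of \cite{BGT1}, in a form that requires no bounds on time derivatives; compare \cite{KoT}. We recall the proof to make this point clear.

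\begin{lem}\label{semi}
Let $\lambda\ge1$, let $J$ be an interval with $|J|\le2/\lambda$, and let $a:J\times\R^d\to\R^d$ be smooth with $|\partial_y^\alpha a|\lesssim_\alpha\lambda$. For fixed $\chi\in C_c^\infty(\R^d)$,
\[
\|\chi(D/\lambda)w\|_{L^p(J\times\R^d)}\lesssim\|w\|_{L^\infty_JL^2}+\|(i\partial_t-\tfrac12(D+a)^2)w\|_{L^1_JL^2}.
\]
\end{lem}

\begin{proof}
Put $h=1/\lambda$, $t=hs$ and $\tilde a=ha$. The homogeneous equation becomes $ih\partial_sw=\frac12(hD+\tilde a)^2w$. Let $U(s,s')$ be its unitary propagator. After cutting $J$ into $O(1)$ pieces, we may assume that $|s-s'|$ is small.

For $\xi$ in a fixed ball containing $\supp\chi$, solve
\[
\partial_s\Psi+\tfrac12|\nabla_y\Psi+\tilde a|^2=0,\qquad\Psi|_{s=s'}=y\cdot\xi,
\]
and the associated transport equations by characteristics. Only integrations in $s$ occur, so the bounds on $(y,\xi)$-derivatives involve only $y$-derivatives of $\tilde a$. We obtain a parametrix for $U(s,s')\bar\chi(hD)$ with kernel
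\[
(2\pi h)^{-d}\int e^{i(\Psi(s,y,\xi)-y'\cdot\xi)/h}c(s,y,\xi;h)\,d\xi ,
\]
where $c$ is supported in $\xi\in\supp\chi$ and has bounded $(y,\xi)$-derivatives.

All $(y,\xi)$-derivatives of $\Psi-y\cdot\xi$ are $O(|s-s'|)$. Inserting this in the eikonal equation gives
\[
\partial_\xi^2\Psi=-(s-s')\big(\mathrm{Id}+O(|s-s'|)\big).
\]
By stationary phase, the kernel is $O((h|s-s'|)^{-d/2})=O(|t-t'|^{-d/2})$.

If enough transport equations are solved, the error in the equation has a kernel of the same form with an extra factor $h^n$, for any prescribed $n$. Its $L^2_y$ norm is $O(h^{n-d})$, since the phase is nonstationary for $|y-y'|\gg1$. Duhamel's formula and Bernstein's inequality therefore give
\[
\|\chi(hD)U(s,s')\bar\chi(hD)\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}.
\]
Together with unitarity and the $TT^*$ argument \cite[Theorem 1.2]{KT}, this proves the estimate for homogeneous solutions. The general case follows from Duhamel's formula and Minkowski's inequality.
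\end{proof}

\subsection{Proof of Lemma \ref{base}}

Let $v=G_\nu e^{-it\LL}\Phi^*w$ and $\mathcal E_m(t)=\sum_{|\alpha|\le m}r^{-|\alpha|}\|\Pi^\alpha v(t)\|_2$. We have $v(0)=\Phi^*(e^{-i\nu\cdot y}w)$, and $e^{-i\nu\cdot y}w$ has Fourier support in $|\xi|\lesssim r$. Hence $\mathcal E_m(0)\lesssim\|w\|_2$.

By \eqref{quiet}, the commutator of $\Pi^\alpha$ with the symmetric operator in \eqref{veq} consists of terms of order at most $|\alpha|$ with coefficients $O(r)$, and terms of order at most $|\alpha|-1$ with coefficients $O(r^2)$. So $|\mathcal E_m'|\lesssim r\mathcal E_m$, and Gronwall's inequality gives
\begin{equation}\label{energy}
\sup_{t\in I}\mathcal E_m(t)\lesssim_m\|w\|_2 .
\end{equation}

Fix real $\varphi_1,\varphi_2\in C_c^\infty(\R^d)$, with $\varphi_1=1$ near the closure of a fundamental domain and $\varphi_2=1$ near $\supp\varphi_1$. By Lemma \ref{frame} and \eqref{quiet}, it suffices to bound each function $v_\alpha=r^{-|\alpha|}D^\alpha(\varphi_1v)$ in $L^p(I\times\R^d)$.

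Put $a=\varphi_2(g_\nu-A)$. All its spatial derivatives are $O(r)$. Commuting $r^{-|\alpha|}D^\alpha\varphi_1$ through \eqref{veq} and using \eqref{energy}, we find that on $I$, for every $\alpha$,
\[
\|v_\alpha\|_2+r^{-1}\|(i\partial_t-\tfrac12(D+a)^2)v_\alpha\|_2\lesssim\|w\|_2 .
\]
Apply Lemma \ref{semi} with $\lambda=2^jr$, $j\ge0$, on $2^j$ equal subintervals of $I$. For any fixed $\chi\in C_c^\infty$ this yields
\[
\|\chi(D/2^jr)v_\alpha\|_{L^p(I\times\R^d)}\lesssim2^{j/p}\|w\|_2 .
\]
The case $j=0$ handles frequencies $|\xi|\lesssim r$. For $j\ge1$, the Littlewood--Paley piece of $v_\alpha$ at frequency $2^jr$ is a sum of $d$ terms $2^{-j}\chi(D/2^jr)v_{\alpha'}$ with $|\alpha'|=|\alpha|+1$. Since $\sum_j2^{j/p-j}<\infty$, the lemma follows. \qed

\section{Decoupling and the proof of Lemma \ref{step}}

\subsection{Approximate free solutions}

We first put \eqref{dec} in a form that does not require exact Fourier supports. Its homogeneous version \eqref{hom} is essentially the modulation space estimate of Schippa \cite{S}. For an interval $J$ and a scale $\sigma$, write
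\[
[w]_{\zeta,n}=\sum_{|\alpha|\le n}\sigma^{-|\alpha|}\|(D-\zeta)^\alpha w\|_{L^p(J\times\R^d)} .
\]

\begin{lem}\label{free}
Let $\frac12\sigma^{-2}\le|J|\le\sigma^{-2}$. Let the points $\zeta_z$ lie in a ball of radius $O(K\sigma)$, with $O(1)$ of them in each ball of radius $\sigma$. For smooth functions $w_z$ with compact spatial support,
\[
\Big\|\sum_zw_z\Big\|_{L^p(J\times\R^d)}^2\lesssim K^{2\eps}\sum_z\Big([w_z]_{\zeta_z,d+1}+\sigma^{-2}[(i\partial_t+\tfrac12\Delta)w_z]_{\zeta_z,d+1}\Big)^2 .
\]
\end{lem}

\begin{proof}
By parabolic rescaling we take $\sigma=1$. We first show that
\begin{equation}\label{hom}
\Big\|e^{it\Delta/2}\sum_zf_z\Big\|_{L^p([-1,1]\times\R^d)}\lesssim K^\eps\Big(\sum_z\|e^{-i\zeta_z\cdot y}f_z\|_{W^{d+1,p}}^2\Big)^{1/2}.
\end{equation}
Take $\chi\in C_c^\infty$ with $\sum_{n\in\Z^d}\chi(\cdot-n)=1$, and put $f_{z,n}=\chi(D-\zeta_z-n)f_z$. Then
\[
\|f_{z,n}\|_p\lesssim\la n\ra^{-d-1}\|e^{-i\zeta_z\cdot y}f_z\|_{W^{d+1,p}} .
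\]
Let $\psi(t)$ be a Schwartz function with $\hat\psi$ compactly supported and $|\psi|\ge1$ on $[-1,1]$. On functions with Fourier support in a ball of bounded radius, $e^{it\Delta/2}$ has $L^p$ norm $O(\la t\ra^{d+1})$, uniformly in the center of the ball. Thus $F_{z,n}=\psi(t)e^{it\Delta/2}f_{z,n}$ satisfies $\|F_{z,n}\|_{L^p(\R^{1+d})}\lesssim\|f_{z,n}\|_p$. Applying \eqref{dec} for each fixed $n$ and summing in $n$ gives \eqref{hom}.

Now write Duhamel's formula for each $w_z$ from a time $s\in J$, apply \eqref{hom}, and average over $s$. The lemma follows from Cauchy--Schwarz in time and the inclusion $L^p(J)\subset L^2(J)$.
\end{proof}

\subsection{Proof of Lemma \ref{step}}

Put $\rho=K\sigma$. The hypothesis $\sigma\ge Kr$ implies
\begin{equation}\label{scales}
r\rho\le\sigma^2,\qquad\rho\le\sigma^2 .
\end{equation}
We view all the solutions in the frame of $\nu$, by setting $v_z=G_\nu u_z$. Divide $I$ into intervals $J$ of length between $\frac12\sigma^{-2}$ and $\sigma^{-2}$. Let $X_{z,n}(J)$ denote the norm $\|u_z\|_{z,\sigma,n}$ with $I$ replaced by $J$.

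Fix $J$ and $t_J\in J$, and put $\zeta_z=e^{t_J\bar B}(z-\nu)$. Since $e^{t_J\bar B}$ is orthogonal, these points satisfy the assumption of Lemma \ref{free}, and $|\zeta_z|\lesssim\rho$. By \eqref{scales}, we have $\xi_z(t)-\xi_\nu(t)=\zeta_z+O(1)$ on $J$. Lemma \ref{frame} therefore gives
\[
G_\nu(\Pi-\xi_z)=(D-\zeta_z+a_z)G_\nu ,
\]
where $a_z$ and all its spatial derivatives are $O(r)$ on $J\times\supp\varphi_1$. Since $r\le\sigma$, it follows that
\begin{equation}\label{mult}
[cv_z]_{\zeta_z,n}\lesssim X_{z,n}(J)
\end{equation}
for every $c(t,y)$ supported in $y\in\supp\varphi_1$ that is bounded together with its spatial derivatives. Also, $|\zeta_z|\lesssim\rho$ implies
\begin{equation}\label{der}
[D_jw]_{\zeta_z,n}\lesssim\rho\,[w]_{\zeta_z,n+1}.
\end{equation}

By \eqref{veq} and \eqref{quiet},
\[
(i\partial_t+\tfrac12\Delta)(\varphi_1v_z)=r\sum_{j=1}^dD_j(c_jv_z)+r^2c_0v_z,
\]
with $c_0,\dots,c_d$ as in \eqref{mult}. Let $|\alpha|\le\ell$ and $w_z=\rho^{-|\alpha|}D^\alpha(\varphi_1v_z)$. From \eqref{scales}, \eqref{mult} and \eqref{der} we get
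\[
[w_z]_{\zeta_z,d+1}+\sigma^{-2}[(i\partial_t+\tfrac12\Delta)w_z]_{\zeta_z,d+1}\lesssim X_{z,\ell+d+2}(J).
\]
On the other hand, $G_\nu$ turns $\Pi-\xi_\nu$ into $D+g_\nu-A$, and $r\le\rho$. Hence Lemma \ref{free} gives
\begin{align*}
\sum_{|\alpha|\le\ell}\rho^{-|\alpha|}\Big\|(\Pi-\xi_\nu)^\alpha\sum_zu_z\Big\|_{L^p(J\times\T)}
&\lesssim\sum_{|\alpha|\le\ell}\rho^{-|\alpha|}\Big\|\sum_zD^\alpha(\varphi_1v_z)\Big\|_{L^p(J\times\R^d)}\\
&\lesssim K^\eps\Big(\sum_zX_{z,\ell+d+2}(J)^2\Big)^{1/2}.
\end{align*}
Take the $\ell^p$ norm in $J$ and use Minkowski's inequality, which applies since $p\ge2$. This proves Lemma \ref{step} and completes the proof of Theorem \ref{short}. \qed

\section{Crossing a resonance and the proof of Proposition \ref{cross}}\label{seccross}

In this section $d=2$, and we write $B$ for the function $B_{12}$. Implicit constants may grow like a fixed power of $\la k\ra$. Unmarked norms are $L^2$ norms or operator norms.

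\subsection{Averaging the field}

Let $e=e_k$, and let $(e,e^\perp)$ be a positively oriented orthonormal basis. The geodesics with direction $e^\perp$ are closed. Define the real functions
\[
b(x)=\sum_{n\in\Gamma^*\cap\R k}\hat B(n)e^{in\cdot x},\qquad
a(x)=-\sum_{n\in\Gamma^*\setminus\R k}\frac{\hat B(n)}{i\,n\cdot e^\perp}e^{in\cdot x}.
\]
Then $b(x)$ is the average of $B$ over the closed geodesic through $x$ in this direction, and $e^\perp\cdot\nabla a=b-B$. In the second sum $|n\cdot e^\perp|\ge c_\Gamma/|k|$, so $a$ and each of its derivatives are bounded by a constant times $|k|$.

By \eqref{G}, the function $b$ has no zero. It therefore has the sign of its mean $\hat B(0)$, which we may take positive by the choice of orientation. Since $B$ is smooth, $b\ge\hat B(0)/2$ for all but finitely many directions. Thus
\begin{equation}\label{lower}
b\ge c_0>0,\qquad\text{with $c_0$ independent of $k$.}
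\end{equation}

Put $P=e\cdot\Pi+a$ and $Q=e^\perp\cdot\Pi$. Then
\begin{equation}\label{PQ}
\LL=\tfrac12(P-a)^2+\tfrac12Q^2+V,\qquad[P,Q]=ib,\qquad[Q,b]=0 .
\end{equation}
Consequently, for some smooth periodic functions $a_0,a_1$,
\begin{equation}\label{Z}
Z:=i[\LL,P]=bQ+Pa_1+a_0 .
\end{equation}

The operator $P$ is the self-adjoint generator of a group of translations composed with phases. This group grows at most polynomially on each $H^n$, because $[P,\Pi_j]$ is a smooth periodic function. Hence the resolvents $R_\lambda=(P-i\lambda)^{-1}$, for real $|\lambda|\ge1$, preserve smooth sections. From $\|R_\lambda\|\le|\lambda|^{-1}$ and $[W,R_\lambda]=R_\lambda[P,W]R_\lambda$ we get
\begin{equation}\label{res}
\|[\Pi_j,R_\lambda]\|+\|[b,R_\lambda]\|\lesssim\lambda^{-2}.
\end{equation}
We abbreviate $R=R_\mu$. Then $R^*=R_{-\mu}$, and $\|R^*f\|=\|Rf\|$ for every $f$.

\subsection{The positive commutator}

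\begin{lem}\label{pos}
For $u$ and $\mu$ as in Proposition \ref{cross},
\[
\int_0^1\|RQu\|^2\,dt\lesssim\frac N\mu,\qquad\int_0^1\|Ru\|^2\,dt\lesssim\frac1{N\mu}.
\]
\end{lem}

\begin{proof}
Let
\[
F=\arctan(P/\mu)=\frac12\int_\mu^\infty(R_\lambda+R_{-\lambda})\,d\lambda .
\]
On smooth sections the integral converges in every $H^n$, since $R_\lambda+R_{-\lambda}=2R_\lambda R_{-\lambda}P$. We have
\[
i[\LL,R_\lambda]=-R_\lambda ZR_\lambda=-R_\lambda^2Z-R_\lambda^2[P,Z]R_\lambda .
\]
The operator $[P,Z]$ has order one. By \eqref{res} and \eqref{bern}, the last term applied to $u$ has norm $O(N|\lambda|^{-3})$. Moreover $-\frac12\int_\mu^\infty(R_\lambda^2+R_{-\lambda}^2)\,d\lambda=\mu R^*R$. Since $\mu^2\ge N$, we conclude that
\[
i[\LL,F]u=\mu R^*RZu+O_{L^2}(1)=\mu R^*R\,bQu+O_{L^2}(1).
\]
The second equality uses \eqref{Z} and the bounds $\|\mu R^*RP\|,\|\mu R^*R\|\le1$.

Now let $m(t)=\operatorname{Re}\la Fu,Qu\ra$, so that $|m|\lesssim N$. Then
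\[
m'=\operatorname{Re}\la i[\LL,F]u,Qu\ra+\operatorname{Re}\la Fu,i[\LL,Q]u\ra .
\]
The second term is $O(N)$, because $[\LL,Q]$ has order one. In the first term, commuting $b$ with $R$ costs $O(N^2\mu^{-2})=O(N)$ by \eqref{res}. Therefore
\[
m'=\mu\la bRQu,RQu\ra+O(N).
\]
Integrating in time and using \eqref{lower} proves the first estimate.

For the second, let $v=\LL^{-1}u$. This is also a solution of frequency $N$, and $\|v\|\le N^{-2}$. By \eqref{PQ},
\[
\|Ru\|^2=\tfrac12\la RQ^2v,Ru\ra+\big\la R\big(\tfrac12(P-a)^2+V\big)v,Ru\big\ra .
\]
Since $\|R(P-a)\|\lesssim1$ and $\|(P-a)v\|\lesssim N^{-1}$, the last term is $O(N^{-1}\mu^{-1})$. Also
\[
\la RQ^2v,Ru\ra=\la RQv,RQu\ra+\la Qv,[Q,R^*R]u\ra ,
\]
and here the last term is $O(N^{-1}\mu^{-3})$. So $\|Ru\|^2\lesssim\|RQv\|\|RQu\|+(N\mu)^{-1}$. It remains to integrate and apply the first estimate to both $u$ and $v$.
\end{proof}

\subsection{Proof of \eqref{smooth}}

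Multiplying $u=(P-i\mu)Ru$ by $\varphi$ gives
\[
\Phi u=(e\cdot D-i\mu)\Phi Ru+cRu,
\]
where $c$ is a function of size $O(1)$ supported in $\supp\varphi$. Hence $\|(e\cdot D-i\mu)^{-1}\Phi u\|\lesssim\|Ru\|$, and Lemma \ref{pos} applies.

\subsection{Proof of \eqref{equi}}

Take $\mu=N^{1/2}$, let $E=e^{ik\cdot x}$, and let $X=\frac12(R+R^*)$. Then $\|X\|\le1/\mu$ and
\[
PX=1-\mu^2R^*R,\qquad i[\LL,E]=i|k|E(P-a+|k|/2).
\]
It follows that
\[
i[\LL,EX]=i|k|E-i|k|\mu^2ER^*R-\tfrac12E(RZR+R^*ZR^*)+O_{L^2\to L^2}(1/\mu).
\]
The identity $RE^*=(1+|k|R)E^*R$ shows that $\|RE^*u\|\lesssim\|Ru\|$. By \eqref{Z} and \eqref{res}, we have $\|ZRu\|+\|ZR^*u\|\lesssim\|RQu\|+1$. Pairing with $u$ therefore gives
\[
\Big|\frac d{dt}\la EXu,u\ra-i|k|\la Eu,u\ra\Big|\lesssim\mu^2\|Ru\|^2+\|RQu\|\|Ru\|+\mu^{-1}.
\]
By Lemma \ref{pos}, the right side has integral $O(N^{-1/2})$ over $[0,1]$. Multiply by $\psi$ and integrate by parts in $t$. Since $|\la EXu,u\ra|\le N^{-1/2}$, we obtain \eqref{equi}. This completes the proofs of Proposition \ref{cross} and Theorem \ref{main}.

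\section{Proof of Corollary \ref{lwp}}

We follow the scheme of \cite{B,BGT2}, with the norms
\[
\|u\|_{X^{s,\theta}}=\|e^{it\LL}u\|_{H^\theta(\R;H^s)} .
\]
Let $u_j$ be time dependent sections of dyadic frequency $N_j$. Write them as superpositions of modulated solutions on unit time intervals. Then \eqref{bil} gives, for $\theta>1/2$,
\[
\|u_1u_2\|_{L^2(\R\times\T)}\lesssim\min(N_1,N_2)^\eps\|u_1\|_{X^{0,\theta}}\|u_2\|_{X^{0,\theta}} .
\]
By \eqref{bern} and $X^{0,1/4}\subset L^4_tL^2_x$, the same bound holds for $\theta=1/4$ if the exponent $\eps$ is replaced by $1$. Interpolating, we find that for each $\eps>0$ the displayed bound holds with some $\theta'\in(1/4,1/2)$ in place of $\theta$.

Consider $\mathcal I=\iint u_1\bar u_2u_3\bar u_0\,dx\,dt$, and let $M_1\ge M_2\ge M_3$ be the rearrangement of $N_1,N_2,N_3$. Pairing the factors of frequencies $M_1,M_3$ and those of frequencies $N_0,M_2$ gives
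\[
|\mathcal I|\lesssim M_2^{2\eps}\prod_{j=0}^3\|u_j\|_{X^{0,\theta'}} .
\]
At each time, \eqref{bern} also gives $\|u_1\bar u_2u_3\|_{H^n}\lesssim M_1^nM_2^2\prod_{j=1}^3\|u_j\|_2$. Hence, for every $n$,
\[
|\mathcal I|\lesssim M_2^2(M_1/N_0)^n\prod_{j=0}^3\|u_j\|_{X^{0,1/4}} .
\]
When $N_0>M_1$, take the geometric mean of these two bounds with weights $1-\eps$ and $\eps$, and choose $n\ge(s+1)/\eps$. In all cases we obtain
\[
|\mathcal I|\lesssim M_2^{4\eps}\min(1,M_1/N_0)^{s+1}\prod_{j=0}^3\|u_j\|_{X^{0,\theta'}} .
\]
For $4\eps<s$ the dyadic sums converge, by Schur's test in $N_0$ and $M_1$. By duality, for arbitrary sections,
\[
\|u_1\bar u_2u_3\|_{X^{s,-\theta'}}\lesssim\prod_{j=1}^3\|u_j\|_{X^{s,\theta'}} .
\]
Choose $1/2<\theta<1-\theta'$. On a time interval of length $\tau\le1$, the Duhamel operator maps $X^{s,-\theta'}$ to $X^{s,\theta}$ with norm $O(\tau^{1-\theta-\theta'})$; see \cite[Section 2]{BGT2}. The contraction principle now gives a unique solution in the restriction space $X^{s,\theta}([-\tau,\tau])\subset C([-\tau,\tau];H^s)$. The time $\tau$ depends only on $\|u(0)\|_{H^s}$, and the dependence on the data is Lipschitz. \qed

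\appendix
\section{Sharpness of condition \eqref{G}}\label{app}

We keep the notation $a,b,P,Q$ of Section \ref{seccross}. These definitions and the identities \eqref{PQ} do not use \eqref{G}.

\begin{prop}\label{counter}
Suppose that for some $k$ the average $b$, as a function of $y=e_k\cdot x$, has a simple zero. Then \eqref{L4} is false for $s<1/16$.
\end{prop}

\begin{proof}
Place the zero at $y=0$. Replacing $k$ by $-k$ if necessary, we have $b'(0)=-\omega^2$ with $\omega>0$. Let $z\in\R/l\Z$ be the coordinate along the closed geodesic $y=0$. Since $[P,Q]=ib$, the bundle has a unitary trivialization over a thin strip around this geodesic in which
\[
P=D_y,\qquad Q=D_z-\beta_0-W(y),\qquad W(y)=\int_0^yb,
\]
for a constant $\beta_0$. Take a large $n\in(2\pi/l)\Z$ and put $N=n-\beta_0$. Then
\[
e^{-inz}\LL e^{inz}=\tfrac12N^2+ND_z+\mathcal H-aD_y+\mathcal R,\qquad\mathcal H=\tfrac12D_y^2-NW(y),
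\]
where $\mathcal R$ is $\frac12(D_z-W)^2$ plus a bounded function.

In the variable $Y=N^{1/4}y$ we have, for some constant $c$,
\[
\mathcal H=N^{1/2}\mathcal H_0+cN^{1/4}Y^3+O(Y^4),\qquad\mathcal H_0=\tfrac12(D_Y^2+\omega^2Y^2).
\]
Let $\phi_0=e^{-\omega Y^2/2}$. By parity, the equation $(\mathcal H_0-\omega/2)\phi_1=-cY^3\phi_0$ has a solution that is a polynomial times $\phi_0$. The function $\phi(y)=N^{1/8}(\phi_0+N^{-1/4}\phi_1)(Y)$ then satisfies
\[
\|\phi\|_2\sim1,\qquad\|(\mathcal H-\tfrac12\omega N^{1/2})\phi\|_2\lesssim1 .
\]
Since $a$ has mean zero in $z$, we can write $a=\partial_z\tilde a$ with $\tilde a$ smooth and periodic. Let $\vartheta(y)$ be a cutoff to the strip, equal to $1$ near $0$, and define
\[
f=\vartheta(y)e^{inz}\big(\phi+N^{-1}\tilde a\,\phi'\big).
\]
The term $ND_z(N^{-1}\tilde a\phi')=-ia\phi'$ cancels $-aD_y\phi$. The other terms produced by the corrector are $O(N^{-1/4})$ in $L^2$, and those produced by $\vartheta$ are exponentially small. With $E_N=\frac12N^2+\frac12\omega N^{1/2}$, we obtain
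\[
\|(\LL-E_N)f\|_2\lesssim1,\qquad\|f\|_2\sim1 .
\]
It follows that $\|f\|_{H^s}\lesssim N^s$ for $0\le s\le2$, and that $\|e^{-it\LL}f-e^{-itE_N}f\|_2\lesssim|t|$. So on a time interval independent of $N$, the solution keeps a fixed amount of mass in the strip $|y|\le N^{-1/4}$. By H\"older's inequality, its space-time $L^4$ norm is at least a constant times $N^{1/16}$.
\end{proof}

We finish by justifying Remark \ref{sharp}. Condition \eqref{G} is open by \eqref{lower}. If it fails, then for some $k$ the average $b$ vanishes at some point $x_0$. The field $B+\eta\sin(k\cdot(x-x_0))$ has the same flux as $B$, and for all small $\eta\ne0$ its average has a simple zero at $x_0$. Proposition \ref{counter} applies to each of these fields.

\end{document}
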